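\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[The Azumaya locus and Kac--Weisfeiler divisibility]
{The Azumaya locus and Kac--Weisfeiler divisibility for almost commutative
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
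Tikaradze proved that a filtered quantization in characteristic $p$ of a
variety which is symplectic in codimension one is Azumaya in codimension one,
provided that the symbols of its central elements are the $p$-th powers. We
replace this assumption by a numerical condition on the variety alone, and
show that it cannot simply be omitted. For a conical symplectic singularity in
large characteristic, we prove that every quantization satisfies Tikaradze's
analogue of the Kac--Weisfeiler conjecture. We also show that the conjecture,
as originally stated, fails in every odd characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Unless stated otherwise, we work over an algebraically closed field $\kk$ of
characteristic $p>0$. Let $A$ be a prime affine $\kk$-algebra which is finite
over its center $Z$. The Azumaya locus is the open subset of $\spec Z$ over
which $A$ is an Azumaya algebra. Its closed points are the central characters
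of the simple modules of the largest dimension, and this dimension is the
PI-degree of $A$. Brown and Goodearl \cite{BG} showed that, for homologically
regular $A$, the Azumaya locus equals the smooth locus as soon as its
complement has codimension at least $2$. Tikaradze \cite[Theorem 2.2]{T1}
established this codimension bound for a filtered algebra such that $B=\Gr A$
is a commutative domain, under two assumptions: $\spec B$ is smooth and
symplectic outside codimension $2$, and $\Gr Z=B^p$.

In \cite{T2} he proposed an extension of this theorem to all points of
$\spec Z$. Stratify $\spec Z$ by its smooth locus, the smooth locus of its
reduced singular locus, and so on. Let $s(\chi)$ be the dimension at $\chi$ of
the stratum through a closed point $\chi$. Conjecture 1 of \cite{T2} says that
if $B$ is Cohen--Macaulay with finitely many symplectic leaves and
$B^p\subset\Gr Z$, then every simple $A$-module $L$ with central character
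$\chi$ satisfies
\begin{equation}\label{KW}
v_p(\dim L)\geq \tfrac12 s(\chi),
\end{equation}
where $v_p$ is the $p$-adic valuation. For central quotients of enveloping
algebras of semisimple Lie algebras this is the Kac--Weisfeiler conjecture,
proved by Premet \cite{P}. The paper \cite{T2} proves \eqref{KW} at smooth
points, shows that $p$ divides $\dim L$ for all but finitely many $L$, and
obtains a weaker form of \eqref{KW} for rational Cherednik algebras.

This leaves two questions. The first is whether anything has to be assumed
about the center. The equality $\Gr Z=B^p$ is a hypothesis in \cite{T1,T2}; for
symplectic reflection algebras it is a theorem of Etingof \cite{BFG}. In
general it is not even known that $A$ is a PI algebra
\cite[Question 1.1]{E}, although this has been proved when $B$ has dimension
two \cite{Be} or is a polynomial ring in three variables \cite{BL}. The second
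question is whether \eqref{KW} is true.

We treat both questions. Suppose that $B$ is normal, that its bracket has
degree $-\ell$, and that the smooth locus of $\spec B$ is symplectic and has no
nonzero $2$-form of weight at most $\ell/p$. Then every quantization of $B$ is
finite over its center and is Azumaya in codimension one
(Theorem~\ref{main}). Next we prove a purity theorem, which says that formal
flows on the center lift to the algebra (Theorem~\ref{lift}). It yields a form
of \eqref{KW} in which $s(\chi)$ is replaced by the number of directions along
which $\spec Z$ is formally a product (Theorem~\ref{div}). As an application,
\emph{all quantizations of a conical symplectic singularity in large
characteristic satisfy both $\Gr Z=B^p$ and \eqref{KW}}
(Theorem~\ref{conical}). No symplectic resolution or group action is required.
We obtain \eqref{KW} in large characteristic for symplectic reflection
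algebras as well.

Without restrictions, both answers are negative. If the assumption on the
center is simply deleted, \cite[Theorem 2.2]{T1} fails already for a
quantization of $\mathbb A^4$ (Theorem~\ref{ex1}), and Conjecture 1 of
\cite{T2} is false for every $p>2$ (Theorem~\ref{ex2}). Our lower bound on $p$
in Theorem~\ref{conical} is not explicit, and we do not settle the question of
\cite{E} in general.

\section{General results}

Let $B=\bigoplus_{j\geq0}B_j$ be a finitely generated commutative domain with
$B_0=\kk$, equipped with a Poisson bracket of degree $-\ell<0$. Put
$X=\spec B$. For a closed point $x$, let $\rk(x)$ be the rank of the
alternating form $\{f,f'\}(x)$ on $\mathfrak m_x/\mathfrak m_x^2$. Let
$X_{\leq r}$ be the closed subset where this rank is at most $r$. If $X$ has
finitely many symplectic leaves, then $\dim X_{\leq r}\leq r$ for all $r$.

\begin{defin}
A \emph{quantization} of $B$ is a nonnegatively filtered algebra $A$ with
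$\Gr A=B$, such that $[A_i,A_j]\subset A_{i+j-\ell}$ and the commutator induces
the given bracket.
\end{defin}

We write $Z$ for the center of $A$ and $R=\bigoplus_j A_j\hbar^j$ for the Rees
algebra. Thus $R/\hbar R=\Gr A$, and the center of $R$ is the Rees algebra of
$Z$. A bar denotes reduction modulo $\hbar$. We abbreviate ``maximal
Cohen--Macaulay'' to MCM. If $\Gr Z$ is finitely generated and $M$ is a
nonnegatively filtered $Z$-module with $\Gr M$ MCM over $\Gr Z$, then $M$ is
MCM over $Z$. Indeed, $M$ is free over the subalgebra generated by lifts of a
homogeneous system of parameters.

We need the following facts on trace rings \cite[\S13.9, \S10.2]{MR}. Let $E$
be a prime affine Noetherian PI algebra. Each element of $E$ acts by left
multiplication on the central simple quotient ring of $E$. Let $T$ be generated
over the center of $E$ by the coefficients of the characteristic polynomials of
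these operators. Then $TE$ is finite over $T$ and over $E$, and every maximal
ideal of $E$ generates a proper ideal of $TE$. Moreover, $TE$ and $E$ share a
nonzero ideal, so $E=TE$ if $E$ is a maximal order.

Our first statement is a version of the degeneration argument of Premet and
Skryabin \cite{PS} and of \cite[Theorem 3.1]{T2} which assumes nothing about
the center. For later use we allow $\Gr A$ to be noncommutative.

\begin{prop}\label{rank}
Let $A$ be a nonnegatively filtered algebra such that $\Gr A$ is finite over a
central graded subalgebra $B$ as above. Suppose that each $f\in B$ has a lift
$a\in R$ such that $[a,R]\subset\hbar^\ell R$ and $\hbar^{-\ell}\ad a$ induces
$\{f,-\}$ on $B$. Let $P$ be a prime ideal such that $A/P$ has finite PI-degree
$N$. Then $p^{\rk(x)}$ divides $N^2$ for every closed point $x$ in the support
of the $B$-module $\Gr(A/P)$. In particular,
\[
\GK A/P\leq\dim X_{\leq 2v_p(N)}.
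\]
\end{prop}

\begin{proof}
Let $E$ be the Rees algebra of $A/P$, and let $T$ be as above. A maximal ideal
of $E/\hbar E$ lies over $x$. So there is a simple $TE$-module $M$ on which
$\hbar$ acts by zero and every lift of $f\in B$ acts by $f(x)$. The algebra $T$
acts on $M$ by a character $\tau$. Let $F$ be an algebraic closure of the
fraction field of $T$. Extend $\tau$ to a valuation ring $\mathcal V$ of $F$
with maximal ideal $\mathfrak m$ and residue field $\kk$. The algebra $E$
embeds in $\Mat_N(F)$ and spans it. The order $\Lambda=\mathcal V E$ is finite
and torsion-free over $\mathcal V$, hence free of rank $N^2$. Therefore
$\Lambda_0=\Lambda/\mathfrak m\Lambda$ is a quotient of $\Gr A$ of dimension
$N^2$.

We claim that $\Lambda_0$ is supported at $x$. Since $F$ is algebraically
closed, $\mathcal V$ is henselian. So a central idempotent of $\Lambda_0$ lifts
to an idempotent $q\in\Lambda$. The direct summand $q\Lambda(1-q)$ vanishes
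modulo $\mathfrak m$, so it is zero, and $q\in\{0,1\}$. Thus $\Lambda_0$ is
supported at a single point $x'\in X$. Let $a\in E$ lift $f\in B$, and let
$c_a(u)\in T[u]$ be its characteristic polynomial. Computing on $\Lambda$ gives
$\tau(c_a)=(u-f(x'))^{N^2}$. Applying the identity $c_a(a)=0$ to $M$ gives
$f(x)=f(x')$. Hence $x'=x$.

The derivations $\hbar^{-\ell}\ad a$ of $\Mat_N(F)$ provided by the hypothesis
preserve $\Lambda$ and $\mathfrak m\Lambda$. They induce operators $D_f$ on
$\Lambda_0$ with $[D_f,f']=\{f,f'\}$. Put $r=\rk(x)$, and choose
$f_1,\dots,f_r\in\mathfrak m_x$ such that the matrix $\{f_i,f_j\}$ is
invertible at $x$. Combining the $D_{f_i}$ with coefficients in the local ring
of $x$, we get operators $\partial_i$ with $[\partial_i,f_j]=\delta_{ij}$.

It remains to see that any finite-dimensional space with commuting nilpotent
operators $f_j$, and with such operators $\partial_i$, has dimension divisible
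by $p^r$. The $f_j^p$ commute with the $\partial_i$. Filtering by the powers of
the ideal they generate, we may assume $f_j^p=0$. If $f_1v=0$, then
$f_1^{p-1}\partial_1^{p-1}v=\pm v$. So the space is free over
$\kk[f_1]/(f_1^p)$, and its dimension is $p\dim\ker f_1$. The subspace
$\ker f_1$ is stable under $f_j$ and $\partial_j$ for $j\geq2$, and we conclude
by induction on $r$.
\end{proof}

We will also use the Cartier operator, in the following form.

\begin{theorem}[{\cite{C}, \cite[\S7]{Kat}}]\label{cartier}
On a smooth variety there is an additive map of sheaves $C$, from closed forms
to forms, with $C(f^p\alpha)=fC\alpha$ and $C(f^{p-1}df)=df$. On an affine open
subset its kernel consists of the exact forms. For a closed $1$-form $\alpha$
and a vector field $\theta$,
\[
(C\alpha)(\theta)^p=\alpha(\theta^p)-\theta^{p-1}(\alpha(\theta)).
\]
In the presence of a $\mathbb G_m$-action, $C$ divides weights by $p$.
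\end{theorem}

Until the end of the proof of Theorem~\ref{main}, assume that $B$ is normal of
dimension $2n$, that the smooth locus $U\subset X$ is symplectic, and that $A$
is a quantization of $B$. Put $\xi_f=\{f,-\}$. Let $\alpha\mapsto\xi_\alpha$ be
the $\mathcal O_U$-linear isomorphism from $1$-forms to vector fields with
$\xi_{df}=\xi_f$. The symplectic form $\omega$ is normalized by
$\iota_{\xi_\alpha}\omega=\alpha$, and it has weight $\ell$. The Poisson center
of $B$ is $B^p$, so $\Gr Z\subset B^p$.

Let $g\neq0$ be a homogeneous element such that $X_g\subset U$, and let
$\tilde g\in R$ be a homogeneous lift. The element $\tilde g^{p^m}$ is central
in $R/\hbar^mR$, so we may form
\[
R_g=\varprojlim_m\,(R/\hbar^mR)[\tilde g^{-1}].
\]
This algebra is complete and has no $\hbar$-torsion. It satisfies
$R_g/\hbar R_g=B_g$ and $[R_g,R_g]\subset\hbar^\ell R_g$, and there are
embeddings $R\subset R_g\subset R_{gg'}$. An element of $R_g$ is called
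homogeneous of degree $j$ if it is so modulo each power of $\hbar$.

\begin{defin}
Let $\mathcal R$ be $R$ or $R_g$. A \emph{$p$-lift} of a homogeneous element
$f\in\mathcal R/\hbar\mathcal R$ is an element
\[
z=a^p-\hbar^{(p-1)\ell}b,\qquad \bar a=f,\qquad \xi_{\bar b}=\xi_f^p,
\]
with $a,b,z\in\mathcal R$ homogeneous. We say that $z$ \emph{has depth $m$} if
$[z,\mathcal R]\subset\hbar^m\mathcal R$.
\end{defin}

Elements of this shape underlie the restricted structures of Bezrukavnikov and
Kaledin \cite{BK}. Since $\ad(a^p)=(\ad a)^p$, every $p$-lift has depth
$p\ell+1$.

\begin{lemma}\label{key}
Let $D$ be a $\kk[\hbar]$-linear derivation of $\mathcal R$, and write its
reduction modulo $\hbar$ as $\xi_\alpha$. Then $\alpha$ is closed, and for
every $p$-lift $z$ of $f$,
\[
D(z)\equiv-\hbar^{(p-1)\ell}\,(\xi_{C\alpha}f)^p
\pmod{\hbar^{(p-1)\ell+1}}.
\]
\end{lemma}

\begin{proof}
We have $\xi_\alpha f=-\alpha(\xi_f)$. Therefore
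\[
d\alpha(\xi_f,\xi_{f'})
=\xi_\alpha\{f,f'\}-\{\xi_\alpha f,f'\}-\{f,\xi_\alpha f'\},
\]
which vanishes because $D$ is a derivation of the commutator. So $\alpha$ is
closed. In characteristic $p$ we have $D(a^p)=(\ad a)^{p-1}(Da)$. Hence $D(z)$
is divisible by $\hbar^{(p-1)\ell}$, and the quotient reduces to
\[
\xi_f^{p-1}(\xi_\alpha f)-\xi_\alpha\bar b
=\alpha(\xi_f^p)-\xi_f^{p-1}(\alpha(\xi_f))
=(C\alpha)(\xi_f)^p=-(\xi_{C\alpha}f)^p. \qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $B$ be normal of dimension $2n$, with symplectic smooth locus $U$. Suppose
that $U$ has no nonzero homogeneous $2$-form of weight $\leq\ell/p$. Then for
every quantization $A$ of $B$ the following hold.
\begin{enumerate}
\item $B$ is finite over $\Gr Z$. In particular $A$ is finite over $Z$. The
PI-degree of $A$ is $p^n$.
\item The complement of the Azumaya locus has dimension at most
$\dim(X\setminus U)$, hence codimension at least $2$.
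\item If $B$ is Cohen--Macaulay, then the Azumaya locus contains the smooth
locus of $\spec Z$. The two coincide if, in addition, $A$ has finite global
dimension.
\item If $B/B^p$ is a reflexive $B^p$-module, for example if $B$ is Frobenius
split, then every homogeneous $f\in B$ has a central $p$-lift in $R$. In
particular $\Gr Z=B^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: $p$-lifts exist in $R_g$.} The form $C\omega$ has weight
$\ell/p$, so it vanishes. Thus $\omega=d\eta$ on $X_g$. Let $f\in B_g$ be
homogeneous and put $\xi=\xi_f$. The Lie derivative satisfies
$L_\xi\eta=d(f+\eta(\xi))$ and $L_{\xi^p}=L_\xi^p$. Therefore, as in
\cite{BK},
\[
\iota_{\xi^p}\omega=L_\xi^p\eta-d(\eta(\xi^p))
=d\bigl(\xi^{p-1}(f+\eta(\xi))-\eta(\xi^p)\bigr).
\]
So $\xi_f^p$ is Hamiltonian. Taking a homogeneous component of a Hamiltonian,
we obtain a $p$-lift of $f$.

\emph{Step 2: $p$-lifts can be made central.} Let $m>p\ell$. Suppose that, for
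all $g$, every homogeneous element of $B_g$ has a $p$-lift of depth $m$. For
any $p$-lift $z$ of depth $m$, write the reduction of $\hbar^{-m}\ad z$ as
$\xi_{\alpha_z}$. We claim that $C\alpha_z=0$.

Put $\gamma_z=\xi_{C\alpha_z}$. If $z,z'$ are $p$-lifts of $f,f'$ of depth $m$,
then Lemma~\ref{key} gives
\begin{equation}\label{comm}
[z,z']\equiv-\hbar^{m+(p-1)\ell}\gamma_z(f')^p
\pmod{\hbar^{m+(p-1)\ell+1}}.
\end{equation}
Hence $\gamma_z(f')=-\gamma_{z'}(f)$ and $\gamma_z(f)=0$. It follows that
$\gamma(f,f')=\gamma_z(f')$ is independent of the choice of $z$, and that it
extends to an alternating biderivation of $B_g$. Being independent of choices,
these biderivations agree on overlaps. So there is a $2$-form $\beta$ on $U$
with $\beta(\xi_f,\xi_{f'})=\gamma(f,f')$. By \eqref{comm}, $\gamma$ has degree
$-(m+(p-1)\ell)/p$. Thus $\beta$ has weight
\[
2\ell-\frac{m+(p-1)\ell}{p}=\frac{(p+1)\ell-m}{p}<\frac{\ell}{p}.
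\]
By assumption $\beta=0$, and the claim follows.

Consequently $\alpha_z=dc$ for a homogeneous $c\in B_g$ of degree
$p\deg f+\ell-m$. If $\tilde c$ is a homogeneous lift of $c$, then
$z-\hbar^{m-\ell}\tilde c$ is a $p$-lift of $f$ of depth $m+1$. By induction on
$m$ and completeness, every homogeneous element of $B_g$ has a central $p$-lift
in $R_g$.

\emph{Step 3: proof of (4).} If $B/B^p$ is reflexive, then it equals
$H^0(U,\mathcal O/\mathcal O^p)$. So every locally exact $1$-form on $U$ is the
differential of an element of $B$. The forms $\iota_{\xi_f^p}\omega$ and
$\alpha_z$ are locally exact by Steps 1 and 2. Hence, for $f\in B$, the
elements $b$ and $\tilde c$ can be chosen in $R$. For large $m$ the degree of
$c$ is negative, so the process stops at a central $p$-lift.

\emph{Step 4: proof of (1).} Choose $g$ such that $B_g$ is free over $B_g^p$;
the rank is $p^{2n}$. By Step 2, the center of $R_g$ reduces modulo $\hbar$ to
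$B_g^p$. By completeness, lifts of a basis form a basis of the domain $R_g$
over its center. So $R_g$ has PI-degree $p^n$. The algebras $A$, $R$ and $R_g$
satisfy the same multilinear identities, so $A$ and $R$ have PI-degree $p^n$ as
well.

The filtration of $R$ by the subspaces $R\cap A_j[\hbar]$ has associated graded
algebra $B[\hbar]$, a normal Noetherian domain. Therefore $R$ is a maximal
order \cite[Theorem 5.1.6]{MR}. It thus equals its trace ring and is finite
over its center. Reducing modulo $\hbar$ gives (1).

\emph{Step 5: proof of (2) and (3).} Let $I$ be the intersection of the
annihilators of the simple modules of dimension less than $p^n$. The
non-Azumaya locus is the support of the $Z$-module $A/I$. For each prime $P$
minimal over $I$, the PI-degree of $A/P$ is less than $p^n$. Since
$\rk(x)=2n$ on $U$, Proposition~\ref{rank} shows that $\Gr(A/P)$ is supported
on $X\setminus U$. This proves (2).

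If $B$ is Cohen--Macaulay, then $A$ is MCM over $Z$, hence locally free over
the smooth locus. There the non-Azumaya locus is the zero set of the
determinant of $A\otimes_ZA^{op}\to\End_Z(A)$, so it is empty by (2). (This is
the argument of \cite[Lemma 3.6]{BG} and \cite[Proposition 3.2]{T2}.) If $A$
has finite global dimension, then Azumaya points are smooth \cite{BG}.
\end{proof}

The proof of (2) uses only (1). So the bound in (2) also holds under the
assumptions of \cite[Theorem 2.2]{T1}, where $B$ need not be normal. The
condition on $2$-forms holds for $X=V/G$ with the standard grading whenever
$G\subset Sp(V)$ is finite of order prime to $p$. Indeed, $\ell=2$, and
$2$-forms on $U$ pull back to polynomial forms on $V$, which have weight at
least $2$.

We turn to the singular points of the center.

\begin{defin}
A normal variety $Y$ is \emph{tame in codimension two} if, outside a closed
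subset of codimension $\geq3$, it is covered by \'etale maps
$\widetilde W/\Gamma\to Y$. Here $\widetilde W$ is smooth and affine, and
$\Gamma$ is a finite group of order prime to $p$ acting freely in codimension
one.
\end{defin}

By a \emph{flow} on an algebra $\Lambda$ we mean a
$\kk[[\epsilon]]$-algebra automorphism of $\Lambda[[\epsilon]]$ which is the
identity modulo $(\epsilon)$, where $\epsilon=(\epsilon_1,\dots,\epsilon_t)$.

\begin{theorem}\label{lift}
Let $Y=\spec O$ be a normal Cohen--Macaulay variety which is tame in
codimension two. Let $\Lambda$ be an algebra which contains $O$ as a central
subalgebra and is finite over it. Suppose that $\Lambda$ is Azumaya over $O$ in
codimension one, and that the $O$-module $\Lambda/O$ is MCM. Then every flow on
$O$ extends to a flow on $\Lambda$.
\end{theorem}

\begin{proof}
The modules $\Lambda$ and $\Lambda/O$ are MCM, hence reflexive. The map
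$\ad:\Lambda/O\to\Der_O(\Lambda)$ is an isomorphism in codimension one, and its
target is torsion-free. So it is an isomorphism.

Fix finitely many charts $W=\widetilde W/\Gamma$ as in the definition. Let
$\widetilde W^\circ\subset\widetilde W$ be the open set of points with trivial
stabilizer which lie over the Azumaya locus. It is \'etale over $Y$, and its
complement has codimension $\geq2$. Pull $\Lambda$ back to
$\widetilde W^\circ$ and push it forward to $\widetilde W$. We get a
$\Gamma$-equivariant reflexive sheaf of algebras $\widetilde\Lambda$ with
$\widetilde\Lambda^\Gamma=\Lambda|_W$. Since $\widetilde W$ is smooth,
$\widetilde\Lambda$ is locally free outside codimension $3$. Wherever it is
locally free it is Azumaya, by the determinant argument above. So there is an
open set $V\subset Y$, with complement of codimension $\geq3$, which is covered
by the charts and over which all the $\widetilde\Lambda$ are Azumaya.

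Let $\phi$ be a flow on $O$. Put $\kk_m=\kk[\epsilon]/(\epsilon)^m$ and
$J_m=(\epsilon)^m/(\epsilon)^{m+1}$, and let $\phi_m$ be the reduction of
$\phi$ to $O\otimes\kk_m$. Suppose that $\phi_m$ has been extended to an
automorphism $\Phi_m$ of $\Lambda\otimes\kk_m$ which is the identity modulo
$(\epsilon)$. Both $\phi_{m+1}$ and $\Phi_m$ extend uniquely to every scheme
\'etale over $Y$. Let $\mathcal T$ be the \'etale sheaf on $V$ of automorphisms
of $\Lambda\otimes\kk_{m+1}$ which reduce to $\Phi_m$ and restrict to
$\phi_{m+1}$. Where it is nonempty, $\mathcal T$ is a torsor under
$\Der_O(\Lambda)\otimes J_m$.

We check that $\mathcal T$ is locally nonempty. Shrink a chart so that it is
affine and lies over $V$. The automorphisms $\phi_{m+1}$ and $\Phi_m$ extend
$\Gamma$-equivariantly to $\widetilde W^\circ$, and then to $\widetilde W$ and
$\widetilde\Lambda$ by taking sections. Consider the Azumaya algebra
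$\widetilde\Lambda\otimes\kk_{m+1}$ and its twist by $\phi_{m+1}$. The scheme
of isomorphisms between them is a torsor under a form of a projective linear
group, so it is smooth. Its section $\Phi_m$ over the affine scheme
$\widetilde W\times\spec\kk_m$ therefore lifts to $\kk_{m+1}$. The lifts form
an affine space over $\kk$ on which $\Gamma$ acts. Averaging gives an invariant
lift, and its restriction to $\widetilde\Lambda^\Gamma\otimes\kk_{m+1}$ is a
section of $\mathcal T$ over $W$.

Thus $\mathcal T$ defines a class in $H^1(V,\Lambda/O)\otimes J_m$. We have
$H^1(V,\Lambda/O)=H^2_{Y\setminus V}(\Lambda/O)=0$, because $\Lambda/O$ is MCM
and $Y\setminus V$ has codimension $\geq3$. So $\mathcal T$ has a section over
$V$. Since $H^0(V,\Lambda)=\Lambda$, this section is the required extension
$\Phi_{m+1}$. Passing to the limit completes the proof.
\end{proof}

For a closed point $y$ of a variety, let $t(y)$ be the largest integer $t$ such
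that the completed local ring at $y$ has the form $O'[[x_1,\dots,x_t]]$.

\begin{theorem}\label{div}
Let $A$ be as in Proposition~\ref{rank}, and suppose that $O=Z$ and
$\Lambda=A$ satisfy the assumptions of Theorem~\ref{lift}. Let $L$ be a simple
$A$-module with central character $\chi$. Then
\[
t(\chi)\leq\dim X_{\leq2v_p(\dim L)}.
\]
In particular, if $\dim X_{\leq r}\leq r$ for all $r$, then
$v_p(\dim L)\geq\frac12t(\chi)$.
\end{theorem}

\begin{proof}
Write $\widehat Z_\chi=O'[[x_1,\dots,x_t]]$ with $t=t(\chi)$. Changing the
$x_i$ modulo the square of the maximal ideal, we may assume that they lie in
$Z$. Let $Y'$ be the subscheme they define. Then $(\spec Z,\chi)$ and
$(Y'\times\mathbb A^t,(\chi,0))$ have isomorphic completions. By
\cite[Corollary 2.6]{Ar} they have a common connected affine \'etale
neighborhood $(\spec O,y)$. Let $u_i\in O$ be the coordinates of $\mathbb A^t$.
Translation gives a flow on $O$ with $u_i\mapsto u_i+\epsilon_i$.

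The assumptions of Theorem~\ref{lift} are preserved by \'etale base change. So
this flow extends to a flow $\Phi$ on $\Lambda=A\otimes_ZO$. Regard $L$ as a
$\Lambda$-module supported at $y$, and consider the homomorphism
\[
\rho:\Lambda\xrightarrow{\ \Phi\ }\Lambda[[\epsilon]]
\longrightarrow\End(L)[[\epsilon]].
\]
By Burnside's theorem and Nakayama's lemma, $\rho(A)$ spans the target over
$\kk[[\epsilon]]$. Hence the kernel $P$ of $\rho$ on $A$ is prime, and $A/P$
has PI-degree $\dim L$. Moreover $\rho(O)\subset\kk[[\epsilon]]$ and
$\rho(u_i)=\epsilon_i$. Since $O$ is \'etale over $Z$, the domain $\rho(O)$ is
algebraic over $\rho(Z)$. So $\rho(Z)$ has transcendence degree at least $t$,
and $\GK A/P\geq t$. Now apply Proposition~\ref{rank}.
\end{proof}

Suppose that $A$ is a quantization of a normal $B$ with symplectic smooth
locus, that $\Gr Z=B^p$, and that $B$ and $B/B^p$ are MCM over $B^p$. The last
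condition holds if $B$ is Cohen--Macaulay and Frobenius split. Then $Z$ is
normal and Cohen--Macaulay, $A/Z$ is MCM, and $A$ is Azumaya in codimension
one. So Theorem~\ref{div} applies as soon as $\spec Z$ is tame in codimension
two. We do not know whether tameness and the condition on $B/B^p$ can be
dropped.

\section{Applications to symplectic singularities, and two counterexamples}

A conical symplectic singularity is a normal variety
$X_\CC=\spec B_\CC$, where $B_\CC$ is nonnegatively graded with degree zero
part $\CC$, whose smooth locus carries a symplectic form of weight $\ell>0$
that extends to a regular $2$-form on a resolution. Such a variety has rational
Gorenstein singularities \cite{Bea} and finitely many symplectic leaves
\cite{Kal}. Examples include the quotients $V/G$ with $G\subset Sp(V)$ finite,
and the normalizations of nilpotent orbit closures.

Let $\dim X_\CC=2n$. Fix a finitely generated subring $S\subset\CC$ and a
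finitely generated graded Poisson $S$-form $B_S$ of $B_\CC$. To \emph{shrink}
$S$ is to invert a nonzero element of it. In particular, shrinking can exclude
any finite set of characteristics.

\begin{theorem}\label{conical}
After shrinking $S$, the following hold for every homomorphism $S\to\kk$ and
every quantization $A$ of $B=B_S\otimes_S\kk$.
\begin{enumerate}
\item $\Gr Z=B^p$, the PI-degree of $A$ is $p^n$, and $A$ is Azumaya over the
smooth locus of $\spec Z$.
\item For every closed point $\chi\in\spec Z$, the number $s(\chi)$ is even,
and $p^{s(\chi)/2}$ divides the dimension of every simple $A$-module with
central character $\chi$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first provides the hypotheses of
Theorem~\ref{main}. The other three place $Z$ in a family of Poisson varieties
which does not depend on $p$, so that its singularities can be studied over
$\CC$.

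\begin{lemma}\label{spread}
After shrinking $S$, each graded piece of $B_S$ is free over $S$, and every
$B=B_S\otimes_S\kk$ has the following properties. It satisfies the assumptions
of Theorem~\ref{main}, the $B^p$-modules $B$ and $B/B^p$ are MCM, and
$\dim X_{\leq r}\leq r$ for all $r$.
\end{lemma}

\begin{proof}
Let $\beta\neq0$ be a $2$-form of weight $w$ on the smooth locus $U_\CC$.
Kebekus \cite[Theorem 1.3]{Ke} proved that forms on the smooth locus of a klt
variety can be pulled back along arbitrary morphisms of klt varieties,
compatibly with composition and with the usual pull-back. The variety $X_\CC$
is klt. Pull $\beta$ back along the action map
$\mathbb A^1\times U_\CC\to X_\CC$. The result is a regular form whose
restriction to $\{\lambda\}\times U_\CC$ is $\lambda^w\beta$ for
$\lambda\neq0$. For $\lambda=0$ the restriction is zero, since the map factors
through the vertex. Hence $w>0$.

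After shrinking $S$, the formation of the double dual of $\Omega^2_{B_S/S}$
commutes with base change, and the geometric fibers are normal domains with
symplectic smooth locus. So all $2$-forms on $U$ have positive weights. This
gives the condition of Theorem~\ref{main} once $p>\ell$. The bounds on
$\dim X_{\leq r}$ also spread out. We may further assume that $B_S$ is a graded
free module over $S[y]$, where $y=(y_1,\dots,y_{2n})$ is a homogeneous system
of parameters.

By \cite{H,MS}, a variety with rational singularities has $F$-rational fibers
over the closed points of a dense open subset of $\spec S$. In an $F$-rational
fiber, $f^p\in(y_1^p,\dots,y_{2n}^p)$ implies $f\in(y)$. So the map
\[
B^p/(y_1^p,\dots,y_{2n}^p)B^p\longrightarrow B/(y_1^p,\dots,y_{2n}^p)B
\]
is injective over these closed points. It is the fiber of a map of vector
bundles on $\spec S/pS$, induced by the relative Frobenius. After shrinking $S$
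it is therefore injective over all points. Hence $B/B^p$ is free over
$\kk[y_1^p,\dots,y_{2n}^p]$.
\end{proof}

A \emph{Poisson deformation} of $B$ is a nonnegatively filtered commutative
algebra, with a Poisson bracket of filtration degree $-\ell$, whose associated
graded Poisson algebra is $B$.

\begin{lemma}\label{family}
There are affine $S$-schemes $\mathcal Q$ and $\mathcal P$ of finite type,
carrying a family of quantizations and a family of Poisson deformations of
$B_S$ respectively, such that every quantization or Poisson deformation over a
field occurs as a fiber. After shrinking $S$, every $\kk$-point of $\mathcal Q$
lifts to the ring of Witt vectors $W(\kk)$.
\end{lemma}

\begin{proof}
Present $B_S$ by homogeneous generators $x_i$ of positive degree and finitely
many homogeneous relations $r_j$. Write $\{x_i,x_j\}=P_{ij}(x)$. The Rees
algebra of a quantization is defined by homogeneous relations
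\[
[x_i,x_j]=\hbar^\ell P_{ij}(x)+\hbar^{\ell+1}(\cdots),\qquad
r_j(x)=\hbar(\cdots),
\]
with $\hbar$ central. The omitted terms have finitely many coefficients. Let
$S_1$ be the polynomial ring over $S$ in these coefficients, and let $R_1$ be
the $S_1[\hbar]$-algebra with these relations. Lifting a homogeneous basis of
$B_S$ gives a surjection of modules $B_S\otimes_SS_1[\hbar]\to R_1$. Let
$\mathcal Q\subset\spec S_1$ be defined by the coordinates of all elements of
its kernel. The surjection is an isomorphism over $\mathcal Q$, and every
quantization gives a point of $\mathcal Q$.

The scheme $\mathcal P$ is constructed in the same way, from commuting $x_i$
with $r_j(x)=\hbar(\cdots)$ and $\{x_i,x_j\}=P_{ij}(x)+\hbar(\cdots)$. That the
bracket is well defined and satisfies the Jacobi identity is a further closed
condition.

Finally, $\mathcal Q$ is of finite type over $\mathbb Z$. By generic smoothness
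and Noetherian induction, after inverting finitely many primes it is a union of
locally closed subschemes which are smooth over $\mathbb Z$. So its
$\kk$-points lift to $W(\kk)$.
\end{proof}

A lift of $A$ to $W(\kk)$ defines a Poisson bracket on $Z$ by the formula
$\{z,z'\}=-\frac1p[\tilde z,\tilde z']\bmod p$, where $\tilde z,\tilde z'$ are
arbitrary lifts. This standard construction was computed for enveloping
algebras by Kac and Radul \cite{KR}; see also \cite{T3}.

\begin{lemma}\label{poisson}
Let $A$ be as in Theorem~\ref{main}(4), and suppose that it comes from a
$W(\kk)$-point of $\mathcal Q$. Then the bracket on $Z$ has filtration degree
$-p\ell$, and it induces the bracket $\{f^p,f'^p\}=\{f,f'\}^p$ on $\Gr Z=B^p$.
\end{lemma}

\begin{proof}
The lifted Rees algebra $\tilde R$ is free over $W(\kk)[\hbar]$, and
$[\tilde R,\tilde R]\subset\hbar^\ell\tilde R$. Let $z,z'\in R$ be central
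$p$-lifts of $f,f'$. Lift $z$ to
$\tilde z=\tilde a^p-\hbar^{(p-1)\ell}\tilde b$. For $v\in\tilde R$ we have
\[
[\tilde a^p,v]=\sum_{i=1}^p\binom pi(\ad\tilde a)^i(v)\,\tilde a^{p-i},
\]
so $[\tilde z,v]\equiv p[\tilde a,v]\tilde a^{p-1}\pmod{\hbar^{2\ell}}$. Also
$[\tilde z,v]\in p\tilde R$, because $z$ is central. Therefore
$p^{-1}\hbar^{-\ell}\ad\tilde z$ induces a derivation $D$ of $R$, whose
reduction is $\xi_\alpha$ with $\alpha=f^{p-1}df$. Since $C\alpha=df$,
Lemma~\ref{key} gives
\[
\{z,z'\}=-\hbar^\ell D(z')\equiv\hbar^{p\ell}\{f,f'\}^p
\pmod{\hbar^{p\ell+1}}.
\]
Central $p$-lifts span the center of $R$ over $\kk[\hbar]$, so the lemma
follows.
\end{proof}

\begin{lemma}\label{strata}
After shrinking $S$, the spectrum $Y$ of any Poisson deformation of any
$B_S\otimes_S\kk$ is tame in codimension two. Moreover, at each closed point
$y\in Y$, the number $s(y)$ is even and $t(y)\geq s(y)$.
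\end{lemma}

\begin{proof}
First let $Y$ be the spectrum of a Poisson deformation of $B_\CC$. In a flat
family, the set of points at which the fiber has rational Gorenstein
singularities is open \cite{El}. Applying this to the Rees family, with its
contracting $\mathbb G_m$-action, shows that $Y$ has rational Gorenstein
singularities. The minors which define $Y_{\leq r}$ deform those which define
$(X_\CC)_{\leq r}$. Hence $\dim Y_{\leq r}\leq r$.

In characteristic zero, derivations preserve the reduced singular locus
\cite{Se}. So a connected smooth stratum $\Sigma$ of $Y$ is a Poisson
subvariety. Let $s=\dim\Sigma$. By the bound just obtained, the generic rank on
$\Sigma$ is $s$. The Pfaffian of the bracket on $\Sigma$ has no zeros, since
they would form a subset of $Y_{\leq s-2}$ of dimension $s-1$. Thus
$s(y)=\rk(y)$ for all $y$, and this number is even.

By the formal Darboux--Weinstein decomposition (see \cite{Kal}) and
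\cite{Ar}, near $y$ the variety $Y$ is \'etale locally a product
$Y'\times\mathbb A^{s(y)}$. If $s(y)=2n-2$, then $Y'$ is a rational Gorenstein
surface. So it is \'etale locally $\mathbb A^2/\Gamma$ for a finite subgroup
$\Gamma\subset SL_2$. The points with $s(y)<2n-2$ form a closed set of
codimension at least $4$.

These conclusions are expressed by finitely many data: the chain of iterated
reduced singular loci, finitely many \'etale product charts covering each
stratum, and finitely many \'etale quotient charts.

Now let $\mathcal P'\subset\mathcal P$ be an integral closed subscheme which
dominates $\spec S$. Embed its coordinate ring in $\CC$ over $S$, and let $Y$
be the resulting complex fiber. The above data are defined over a finitely
generated ring $S'\subset\CC$ containing this coordinate ring. After shrinking
$S'$, they keep the stated properties in all geometric fibers, and the orders
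of the groups $\Gamma$ are invertible. The image of $\spec S'$ contains a dense
open subset of $\mathcal P'$, and the lemma holds for the $\kk$-points of this
subset. By Noetherian induction, it holds outside a closed subset of
$\mathcal P$ which does not dominate $\spec S$. Shrinking $S$ removes that
subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conical}]
Part (1) follows from Lemma~\ref{spread} and Theorem~\ref{main}. Let $B^{(1)}$
be the base change of $B_S$ along the composition of $S\to\kk$ with the
Frobenius of $\kk$. The map $f\otimes\lambda\mapsto\lambda f^p$ identifies
$B^{(1)}$ with $B^p$ and multiplies degrees by $p$. By Lemmas~\ref{family} and
\ref{poisson}, the algebra $Z$, with its filtration degrees divided by $p$, is
a Poisson deformation of $B^{(1)}$. By Lemma~\ref{strata}, $\spec Z$ is tame in
codimension two, $s(\chi)$ is even, and $t(\chi)\geq s(\chi)$. Part (2) now
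follows from Theorem~\ref{div} and the paragraph after its proof.
\end{proof}

If $X_\CC$ is the nilpotent cone of a semisimple Lie algebra, the central
quotients of the enveloping algebra are among the quantizations of $B$. The
smooth strata of their centers are stable under the adjoint group. So
Theorem~\ref{conical} contains Premet's theorem \cite{P} for large $p$.

Next let $G\subset Sp(V_\CC)$ be a finite group generated by symplectic
reflections. Choose a model over $S$, and let $V$ be its base change to $\kk$.
Let $H_c$ be the symplectic reflection algebra of $(V,G)$ with $t=1$ and an
arbitrary $\kk$-valued parameter $c$ \cite{EG}. The Azumaya and smooth loci of
its center coincide by \cite[Theorem 3.1]{T1}. The next result covers the
remaining central characters.

\begin{theorem}\label{sra}
After shrinking $S$, for every $S\to\kk$ and every $c$, each simple
$H_c$-module with central character $\chi$ has dimension divisible by
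$p^{s(\chi)/2}$.
\end{theorem}

\begin{proof}
We have $\Gr H_c=\kk[G]\ltimes\Sym V$, with center $B=(\Sym V)^G$. The
relations of the Rees algebra involve only $\hbar^2$, and the induced bracket
on $B$ is the standard one \cite{EG}. So Proposition~\ref{rank} applies with
$\ell=2$. Let $Z$ be the center of $H_c$. By Etingof's theorem \cite{BFG},
$\Gr Z=B^p$. If $\mathbf e$ is the symmetrizing idempotent, then
$\mathbf eH_c\mathbf e$ is a quantization of $B$. Comparing associated graded
algebras shows that $z\mapsto\mathbf ez$ identifies $Z$ with its center. Hence,
by the proof of Theorem~\ref{conical}, $\spec Z$ is normal, Cohen--Macaulay and
tame in codimension two, $s(\chi)$ is even, and $t(\chi)\geq s(\chi)$.

The module $\Gr H_c/B^p$ is MCM, since $B$ is a direct summand of the MCM
module $\Gr H_c$ and $B/B^p$ is MCM. So $H_c/Z$ is MCM. Finally, $H_c$ is
Azumaya in codimension one by \cite[Theorem 3.1]{T1}. Thus Theorem~\ref{div}
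applies.
\end{proof}

We end with the two counterexamples. In both of them $\ell$ grows with $p$.

\begin{theorem}\label{ex1}
For every $p$ there are quantizations of graded symplectic structures on
$\mathbb A^4$ with the following properties.
\begin{enumerate}
\item For the first, all $2$-forms have weights $\geq\ell/p$, but the PI-degree
is $p^3$. So $\leq$ cannot be replaced by $<$ in the hypothesis of
Theorem~\ref{main}.
\item The second is finite over its center, the center is a polynomial ring,
and the non-Azumaya locus is a hyperplane.
\end{enumerate}
\end{theorem}

\begin{proof}
We twist the differential operators on the plane by a closed $2$-form which is
not exact. Let $A$ be generated by $x_1,x_2,y_1,y_2$ with the relations
\[
[x_1,x_2]=0,\qquad[y_i,x_j]=\delta_{ij},\qquad[y_1,y_2]=u\,(x_1x_2)^{p-1}.
\]
Here $(u,\ell)=(1,2p)$ in case (1), and $(u,\ell)=(x_1^p,3p)$ in case (2). Put
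$\deg x_i=1$ and $\deg y_i=\ell-1$. Then $A$ is an iterated Ore extension, and
$\Gr A$ is a polynomial ring whose bracket has degree $-\ell$ and Pfaffian
$\pm1$. The smallest weight of a $2$-form is $2$.

Put $v_i=y_i^p$. From $\ad v_i=(\ad y_i)^p$ we get
\[
[v_i,x_j]=0,\quad[v_1,y_2]=-ux_2^{p-1},\quad[v_2,y_1]=ux_1^{p-1},\quad
[v_1,v_2]=u.
\]
So $Z_0=\kk[x_1^p,x_2^p,v_1^p,v_2^p]$ is central. The ordered monomials in the
$x_i,y_i,v_i$ with exponents less than $p$ form a basis of $A$ over $Z_0$.

Consider a nonzero ideal in a fiber of $A$ over a point of $\spec Z_0$ where
$u\neq0$. Taking commutators with the $x_i$, we find a nonzero element of the
ideal which does not involve the $y_i$. Commutators with the $v_i$ then remove
the $v_i$, and commutators with the $y_i$ remove the $x_i$. So the ideal
contains $1$, and the fiber is $\Mat_{p^3}(\kk)$. Hence the PI-degree is $p^3$,
and $Z=Z_0$ because $Z_0$ is normal. In case (2), $A/uA$ is a quotient of the
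second Weyl algebra, so its simple modules have dimension $p^2$. Thus the
non-Azumaya locus is the hyperplane $u=0$.
\end{proof}

\begin{theorem}\label{ex2}
Let $p>2$ and $m\geq1$. There is a quantization $A$ of a Cohen--Macaulay domain
$B$ with finitely many symplectic leaves such that $\Gr Z=B^p$, and such that
some simple module of dimension prime to $p$ has a central character $\chi$
with $s(\chi)=m$. In particular, Conjecture 1 of \cite{T2} is false.
\end{theorem}

\begin{proof}
Start with the Weyl algebra generated by $x,y$ with $[y,x]=1$, and its central
element $\lambda=1+x^{2p}$. Let $A'$ be the generalized Weyl algebra obtained
by adjoining $e,f,h$, commuting with $x$ and $y$, with the relations
\[
[h,e]=e,\quad[h,f]=-f,\quad fe=h(h-\lambda),\quad ef=(h-1)(h-1-\lambda).
\]
Give $x$ degree $1$, give $y$ degree $2p$, and give $e,f,h$ degree
$\ell=2p+1$. Then $A'$ is a quantization of $B'=\kk[x,y,e,f,h]/(ef-h^2)$. This
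is the ring of functions on the product of the symplectic plane and the
nilpotent cone of $\mathfrak{sl}_2$. The elements
\[
\mathsf x=x^p,\quad\mathsf y=y^p,\quad\mathsf e=e^p,\quad\mathsf f=f^p,\quad
\mathsf h=h^p-h
\]
are central. Their symbols generate the Poisson center $B'^p$, so they generate
the center $Z'$ of $A'$. We have
$f^pe^p=\prod_{i\in\mathbb F_p}(h+i)(h+i-\lambda)$. Hence $\spec Z'$ is the
four-dimensional hypersurface
\[
\mathsf e\mathsf f=\mathsf h(\mathsf h-\mu),\qquad
\mu=\lambda^p-\lambda=\mathsf x^{2p}-\mathsf x^2.
\]
Its singular locus is given by $\mathsf e=\mathsf f=\mathsf h=\mu=0$. This is a
disjoint union of lines with coordinate $\mathsf y$.

Let $\sigma$ be the involution of $A'$ which fixes $h$ and changes the signs of
$x,y,e,f$. Put $A=A'^\sigma$. Then $B=\Gr A=B'^\sigma$ is the ring of functions
on the quotient of $\mathbb A^4$ by the cyclic group generated by
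$\mathrm{diag}(-1,-1,\sqrt{-1},-\sqrt{-1})$. It is a Cohen--Macaulay domain
with three symplectic leaves. Since $\Gr(Z'^\sigma)=B^p$, we have
$Z=Z'^\sigma$ and $\Gr Z=B^p$.

The only fixed point of $\sigma$ on $\spec Z'$ is the origin. So the singular
locus of $\spec Z$ is the image of the above lines. Near the image $\chi$ of
the origin it is the smooth curve $\spec\kk[\mathsf y^2]$. Therefore
$s(\chi)=1$.

Let $A'$ act on $\kk[x]/(x^p)$ by $y=\partial_x$, $e=f=0$ and $h=1$. The
relations hold because $\lambda$ acts by $1$, and the central character is the
origin. The subalgebra $A$ preserves the subspace of even polynomials, which
has dimension $(p+1)/2<p$. So $A$ has a simple module $L$ with central
character $\chi$ and dimension prime to $p$. This settles the case $m=1$.

For general $m$, take $A^{\otimes m}$ and $L^{\otimes m}$. Near
$(\chi,\dots,\chi)$, the $j$-th iterated singular locus of $(\spec Z)^m$
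consists of the points with at least $j$ coordinates on the singular curve. So
the stratum through this point is the $m$-th power of that curve, and it has
dimension $m$.
\end{proof}

\end{document}
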